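# Factorization and length of gauge transformations of the commutative multi-component BKP hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we classify the rational gauge transformations of the commutative multi-component BKP (CMBKP) hierarchy, with values in $Z_N$ or in any other finite-dimensional commutative algebra. Up to sign, each one is a nilpotent shift of the times followed by a chain of elementary gauge transformations. Cancellation and Bianchi permutability generate all relations between chains. We then find the exact length of the shortest chain. Over $Z_N$ it equals the degree of the transformation, or the degree plus one in an explicit exceptional case. Over general algebras a transformation of degree $d\ge2$ needs at most $2d-1$ steps, this bound is attained, and computing the length is NP-hard.

## 1 Introduction

Gauge transformations, also called Darboux transformations, are a basic source of solutions of the KP hierarchy and its reductions. For the BKP hierarchy [1] the elementary transformation is generated by one eigenfunction [2, 3]. In [4] its iterates were expressed by Pfaffians. Fermionic and bilinear descriptions were given in [5, 6], and the two-component BKP hierarchy was treated in [7].

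Hierarchies with values in a commutative algebra form another line of research, see [8]. In [9], Li defined the CMBKP hierarchy over $Z_N=\mathbb C[\Gamma]/(\Gamma^N)$. He stated the conditions that a gauge operator must satisfy, and showed that the elementary operator and its iterates satisfy them.

We study the converse problem: which operators satisfy these conditions, when two iterations give the same operator, and how many steps are needed. For the scalar KP hierarchy, Helminck and van de Leur [10] proved that commensurable points of the Grassmannian are joined by elementary transformations. The case $N=1$ of our Theorem 1 is a B type counterpart of their result. For $N\ge2$ there are further transformations, which no iteration produces. To our knowledge, the complete set of relations and the exact length have not been published even for $N=1$.

Our method identifies a chain of elementary transformations with a polygonal path. The product of the chain records exactly the endpoint and the signed area of the path, that is, its signature up to order two. Over $\mathbb R$ and $\mathbb C$ such signatures were studied in [11], where the two-step scalar instance of our exceptional case appears. The length problem is analogous to that for products of reflections, treated over fields in [12] and over certain local rings in [13, 14].

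Section 2 recalls the hierarchy and splits off the nilpotent time shifts. Section 3 constructs the signature. Generators and relations are found in Section 4 (Theorems 1 and 2), and the length in Section 5 (Theorems 3–5). Section 6 contains a short discussion.

## 2 Lax equations and gauge transformations of the CMBKP hierarchy

A finite-dimensional commutative unital $\mathbb C$-algebra is a product of local algebras, and the hierarchy splits accordingly. We therefore fix a local one, $A$, with nilpotent maximal ideal $\mathfrak m$. The case of [9] is $A=Z_N$. A bar denotes reduction modulo $\mathfrak m$.

For an $A$-module $M$ put $\mu(M)=\dim_{\mathbb C}M/\mathfrak mM$. Since $\mathfrak m$ is nilpotent, this is the least number of generators of $M$, finite or not.

We use pseudo-differential operators in $\partial=\partial_x$ over $A[[t_1,t_3,\dots]]$, where $x=t_1$ and $\partial_k=\partial/\partial t_k$. The restriction of $P$ to $t_3=t_5=\dots=0$ is its *initial value* $P^\circ$. An operator $W$ is *monic* if $W=1+O(\partial^{-1})$. It is of *B type* if it is invertible and $W^*\partial W=\partial$.

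The CMBKP hierarchy is

$$L=\partial+\sum_{i\ge1}u_i\partial^{-i},\qquad L^*=-\partial L\partial^{-1},\qquad \partial_kL=[B_k,L],\qquad B_k=(L^k)_+,\quad k\text{ odd}.$$

As in [9], a *gauge transformation* of a solution $L$ is a B type operator $W$ such that $L'=WLW^{-1}=\partial+O(\partial^{-1})$ and

$$\partial_kW=B_k'W-WB_k,\qquad B_k'=(L'^k)_+ .\tag{1}$$

Then $L'$ is again a solution.

We call $W$ *rational* if $PW$ is a differential operator for some differential operator $P$ whose leading coefficient is nonzero modulo $\mathfrak m$. This means $W=P^{-1}Q$ over the total ring of fractions. The least order of such a $P$ is the *degree* $\deg W$.

We use three standard facts [1, 2, 9].

**(S1)** Every solution is $L=\Phi\partial\Phi^{-1}$, where $\Phi$ is monic, of B type, and satisfies $\partial_k\Phi=B_k\Phi-\Phi\partial^k$.

**(S2)** The $B_k$ satisfy the zero curvature equations. Hence every $f\in A[[x]]$ is the initial value of a unique *eigenfunction*, that is, a solution of $\partial_k\phi=B_k\phi$. The solution operator $f\mapsto\phi$ is a power series in $t_3,t_5,\dots$ with constant term $1$, whose coefficients are differential operators. The same holds for the adjoint system $\partial_k\psi=-B_k^*\psi$.

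**(S3)** For an invertible eigenfunction $\phi$, the *elementary* operator

$$T(\phi)=\phi^{-1}\partial^{-1}\phi^2\partial\,\phi^{-1}=1-2\phi^{-1}\partial^{-1}\phi_x\tag{2}$$

is a gauge transformation. It is the operator $W_1$ of [9].

Clearly $T(\phi)^{-1}=T(\phi^{-1})$, and we may normalize $\phi(0)=1$. A *chain* is a sequence $\phi_1,\dots,\phi_n$ in which each $\phi_i$ is a normalized eigenfunction of the solution produced by the preceding steps. Its *product* is $T(\phi_n)\cdots T(\phi_1)$. Put $V=xA[[x]]$. By (S2), chains starting from $L$ correspond bijectively to arbitrary sequences of initial values in $1+V$.

**Lemma 1.** *A monic gauge transformation of $L$ is determined by its initial value.*

*Proof.* Each coefficient of the right side of (1) is a differential polynomial, with respect to $x$, in the coefficients of $W$ and $L$. Induction on the degree in $t_3,t_5,\dots$ determines all Taylor coefficients of $W$. ∎

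Nilpotent elements give further transformations. Let $s=(s_1,s_3,\dots)$ have entries in $\mathfrak m$, almost all zero, and put $\xi(s,z)=\sum s_kz^k$. Define the *nilpotent shift*

$$S(s)=\Phi(t+s)\,e^{\xi(s,\partial)}\,\Phi(t)^{-1}.$$

All expansions in $s$ are finite. By (S1), $S(s)$ is a gauge transformation from $L(t)$ to $L(t+s)$.

**Proposition 1.** *The operator $S(s)$ and its inverse are differential operators. Every gauge transformation of $L$ has a unique expression $W=\pm W_0S(s)$ with $W_0$ a monic gauge transformation of $L(t+s)$. It is rational if and only if $W_0$ is, and then $\deg W=\deg W_0$.*

*Proof.* Put $D_kX=\partial_kX+X\partial^k$. Then

$$\Phi(t+s)e^{\xi(s,\partial)}=\exp\Big(\sum s_kD_k\Big)\Phi,\qquad D_k(P\Phi)=(\partial_kP+PB_k)\Phi .$$

So $S(s)$ is differential. Its inverse is the shift of $L(t+s)$ by $-s$, and is differential too.

Let $\Phi'$ dress $L'$, and put $C=\Phi'^{-1}W\Phi$. This operator commutes with $\partial$, and (1) gives $\partial_kC=[\partial^k,C]=0$. Thus $C=c(\partial)$ with $c\in A((z^{-1}))$. The B type condition reads $c(z)c(-z)=1$, which forces $\bar c=\pm1+O(z^{-1})$.

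The element $c/\bar c$ is unipotent, so its logarithm is defined, and this logarithm is odd in $z$. Let $\xi(s,z)$ be its polynomial part. Then

$$c=\pm c_-(z)e^{\xi(s,z)},\qquad c_-=1+O(z^{-1}).$$

Taking logarithms shows that this decomposition is unique. The operator $\pm WS(s)^{-1}=\Phi'c_-(\partial)\Phi(t+s)^{-1}$ is monic. Conversely, any expression $W=\pm W_0S(s)$ gives such a decomposition of $c$, which proves uniqueness. Finally, $PW$ is differential exactly when $PW_0$ is. ∎

**Remark.** For $A=Z_2$, the third order operator $1+\Gamma B_3$ is a gauge transformation sending $L$ to $L+\Gamma\partial_3L$. It is not the product of any chain.

## 3 Degree and signature of a gauge transformation

To $X=\sum_{i\ge0}w_i\partial^{-i-1}$ attach the kernel $K(x,y)=\sum_i w_i(x)(x-y)^i/i!$. This is a bijection onto the power series in $x,y$, with the higher times as parameters. By Taylor's formula, $f\partial^{-1}g$ has kernel $f(x)g(y)$, which we write $f\otimes g$.

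A subscript $x$ or $y$ on an operator names the variable on which it acts. For a differential operator $P$ we have the following rules.

| Operator | Kernel |
|---|---|
| $X^*$ | $-K(y,x)$ |
| $(PX)_-$ | $P_xK$ |
| $(XP)_-$ | $P^*_yK$ |
| $X_2X_1$ | $\int_y^xK_2(x,\eta)K_1(\eta,y)\,d\eta$ |

They are immediate for operators $f\partial^{-1}g$, and extend by linearity and $(x-y)$-adic continuity.

For monic $W$ let $K_W$ be the kernel of $W-1$. By the last rule, monic operators act as a group on power series by

$$(Wf)(x)=f(x)+\int_0^xK_W(x,y)f(y)\,dy .$$

For $K\in A[[x,y]]$, let $\langle K\rangle\subset A[[y]]$ be the $A$-span of the coefficients of the powers of $x$.

**Lemma 2.** *A monic gauge transformation $W$ is rational if and only if $\mu(\langle K_W^\circ\rangle)$ is finite. In that case this number is $\deg W$.*

*Proof.* The negative part of (1) gives

$$\partial_kK_W=(B_k')_xK_W-(B_k^*)_yK_W\qquad(k\ge3).$$

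Let $U'$ be the solution operator for eigenfunctions of $L'$, and $U$ the one for adjoint eigenfunctions of $L$. Uniqueness of formal solutions gives $K_W=U_y\tilde K$, where $\tilde K=U'_xK_W^\circ$. The operator $U_y$ is invertible and commutes with every $P_x$. Therefore $PW$ is differential if and only if $P_x\tilde K=0$.

Put $M=\langle K_W^\circ\rangle$. Then $\tilde K$ is a power series in $t$ with coefficients in $M$. Suppose that $P_x\tilde K=0$ and that $\bar P$ is nonzero of order $n$. For each linear form $\lambda$ on $M/\mathfrak mM$, the series $\lambda(\tilde K)\in\mathbb C[[t]]$ is annihilated by $\bar P$.

The coefficients of $K_W^\circ$ span $M$, so independent forms give linearly independent initial values $\lambda(K_W^\circ)\in\mathbb C[[x]]$. Thus $n+1$ independent forms would give $n+1$ solutions of $\bar P$ with nonzero Wronskian, which is impossible. Hence $\mu(M)\le n$.

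Conversely, let $g_1,\dots,g_d$ generate $M$ minimally, and write $K_W^\circ=\sum f_i\otimes g_i$. By the independence just noted, the $\bar f_i$ are linearly independent. The Wronskian operator $P=\operatorname{Wr}(U'f_1,\dots,U'f_d,\,\cdot\,)$ has order $d$ and annihilates $\tilde K$. Its leading coefficient is nonzero modulo $\mathfrak m$. ∎

By Lemmas 1 and 2 it suffices to study initial values. Let $G$ be the group of monic B type operators over $A[[x]]$. For $W\in G$ define

$$h_W=W^{-1}1,\qquad F_W(x,y)=-W_x^{-1}\int_0^yK_W(x,\eta)\,d\eta .\tag{3}$$

The relation between $K_W$ and $\partial_yF_W$ is the classical Gelfand–Levitan equation.

**Lemma 3.** *The map $W\mapsto F_W$ is injective on $G$, and*

$$F_{ZW}=F_W+W_x^{-1}W_y^{-1}F_Z,\tag{4}$$

$$F_W(x,y)+F_W(y,x)=h_W(x)h_W(y)-1 .\tag{5}$$

*Proof.* Splitting $\int_y^x=\int_0^x-\int_0^y$ in the product rule gives $K_{ZW}=Z_xK_W+W_y^*K_Z$. The B type condition says $\partial^{-1}W^*=W^{-1}\partial^{-1}$, and (4) follows. If $F_{ZW}=F_W$, then $F_Z=0$, so $K_Z=0$ and $Z=1$. This proves injectivity.

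The operator $W\partial^{-1}$ has kernel $1+\int_y^xK_W(x,\eta)\,d\eta=W_x(1+F_W)$. Its adjoint is $-W^{-1}\partial^{-1}$, so

$$W_y\big(1+F_W(y,x)\big)=W_x^{-1}\big(1+F_{W^{-1}}(x,y)\big).$$

Apply $W_y^{-1}$, and use $W_x^{-1}W_y^{-1}F_{W^{-1}}=-F_W$, which is a case of (4). This gives (5). ∎

By (5) and $F_W(x,0)=0$, we can write

$$F_W=1\otimes v+\tfrac12(v\otimes v+\omega),\qquad v=h_W-1\in V,\tag{6}$$

where $\omega\in xyA[[x,y]]$ is skew-symmetric. We call $(v,\omega)$ the *signature* of $W$, or of a monic gauge transformation with initial value $W$. It determines $W$, and plays the role of the usual affine coordinates on the isotropic Sato Grassmannian.

The operators $W_x^{\pm1}$ change the $x$-coefficients of a series by unitriangular matrices over $A$. So $\partial_y$ gives an isomorphism

$$M_W:=\langle F_W\rangle=Av+\langle\omega\rangle\ \xrightarrow{\ \sim\ }\ \langle K_W\rangle,\qquad v\mapsto-K_W(0,y).\tag{7}$$

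The module $V=A\otimes x\mathbb C[[x]]$ is free. Its exterior square $\Lambda^2V$ over $A$ embeds in $A[[x,y]]$ by $a\wedge b=a\otimes b-b\otimes a$. A *polygon* with $n$ edges is a sequence $p_0=0,p_1,\dots,p_n$ in $V$, not necessarily closed.

**Proposition 2.** *For $\phi_1,\dots,\phi_n\in1+V$ put $W_i=T(\phi_i)\cdots T(\phi_1)$ and $p_i=h_{W_i}-1$. This is a bijection onto the polygons with $n$ edges. Its inverse is given recursively by*

$$\phi_i=W_{i-1}\big(1+\tfrac12(p_{i-1}+p_i)\big).\tag{8}$$

*The signature of $W_n$ is*

$$v=p_n,\qquad \omega=\sum_{i=1}^np_{i-1}\wedge p_i .\tag{9}$$

*Proof.* The second expression in (2), with $\phi(0)=1$, gives $T(\phi)\phi=\phi^{-1}$ and $T(\phi^{-1})1=2\phi-1$. Hence

$$h_{T(\phi)}=2\phi-1,\qquad F_{T(\phi)}=2\phi\otimes(\phi-1).$$

It follows that $1+p_i=W_{i-1}^{-1}(2\phi_i-1)$, which is equivalent to (8). Each $W_{i-1}$ permutes $1+V$, so we have a bijection. By (4),

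$$F_{W_i}-F_{W_{i-1}}=\big(1+\tfrac12(p_{i-1}+p_i)\big)\otimes(p_i-p_{i-1}).$$

Summing over $i$ and comparing with (6) gives (9). ∎

## 4 Generators and relations for gauge transformations of the CMBKP hierarchy

For $\omega\in\Lambda^2V$, let $\rho(\omega)$ be the least $r$ such that $\omega=\sum_{j=1}^ra_j\wedge b_j$ with $a_j,b_j\in V$. For $v\in V$ put

$$\rho_v(\omega)=\min_{p\in V}\rho(\omega-p\wedge v).$$

**Lemma 4.** *A pair $(v,\omega)\in V\times\Lambda^2V$ arises through (9) from a polygon with $2r+1$ edges if and only if $\rho(\omega)\le r$. It arises from one with $2r+2$ edges if and only if $\rho_v(\omega)\le r$.*

*Proof.* Since $p_0=0$,

$$\sum_{i=1}^{2r+1}p_{i-1}\wedge p_i=\sum_{j=1}^r(p_{2j-1}-p_{2j+1})\wedge p_{2j}.$$

For any prescribed $p_{2r+1}$, the vectors $a_j=p_{2j-1}-p_{2j+1}$ and $b_j=p_{2j}$ can be chosen freely. One more edge, ending at $v$, adds the term $p_{2r+1}\wedge v$ with $p_{2r+1}$ arbitrary. ∎

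**Theorem 1.** *The rational gauge transformations of any solution of the CMBKP hierarchy are exactly the operators*

$$W=\pm\,T(\phi_n)\cdots T(\phi_1)\,S(s),$$

*where $\phi_1,\dots,\phi_n$ is a chain starting from $L(t+s)$. The sign and the nilpotent shift $s$ are determined by $W$. The signature is a bijection from the monic rational gauge transformations of $L$ onto $V\times\Lambda^2V$.*

*Proof.* By Proposition 1 we may assume that $W$ is monic. Suppose that it is rational. By Lemma 2 and (7), $\langle\omega\rangle$ is finite-dimensional. So $\omega$ is a finite sum $\sum a_i\otimes b_i$ with $a_i,b_i\in V$. Skew-symmetry gives $\omega=\frac12\sum a_i\wedge b_i\in\Lambda^2V$.

By Lemma 4 and Proposition 2, every element of $V\times\Lambda^2V$ is the signature of the product of a chain. By Lemmas 3 and 1, the product with the signature of $W$ equals $W$.

Conversely, for the product of a chain, $M_W$ lies in the span of $p_1,\dots,p_n$. It is therefore finite-dimensional, and Lemma 2 shows that the product is rational. ∎

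We now turn to relations, which we write in terms of initial values. The *cancellation relations* are

$$T(1)=1,\qquad T(\phi^{-1})T(\phi)=1.\tag{10}$$

Given $\phi,\psi\in1+V$, let $\chi\in V$ be the unique solution of

$$\phi\chi_x-\phi_x\chi=(\phi\psi)_x .\tag{11}$$

The *permutability relations* are

$$T(\psi)\,T(\phi)=T\Big(\frac{\phi\psi}{\phi+\alpha\chi}\Big)\,T(\phi+\alpha\chi),\qquad\alpha\in A .\tag{12}$$

They express the classical Bianchi permutability of Moutard transformations.

**Theorem 2.** *Two chains starting from the same solution have the same product if and only if one is obtained from the other by finitely many applications of (10) and (12). Thus (10) and (12) are defining relations for the subgroup of $G$ generated by the elementary operators.*

*Proof.* We first translate the relations into moves on polygons. The relations (10) insert or delete a repeated vertex or a backtrack $p,q,p$.

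The pair $(\phi,\psi)$ has vertices $p_1=2(\phi-1)$ and $p_2=2\chi$, where $\chi=T(\phi^{-1})\psi-\phi$. Differentiating $\chi/\phi$ shows that this $\chi$ solves (11). The substitution in (12) changes neither side of (11). So it fixes $p_2$ and replaces $p_1$ by $p_1+\alpha p_2$. The signature is unchanged, which proves (12).

Inside a longer chain, the linear map $W_{i-1}^{-1}$ is applied to the three points $1,1+p_1,1+p_2$. Hence (12) is the move $p_i\mapsto p_i+\alpha(p_{i+1}-p_{i-1})$, with all other vertices fixed.

Let $\mathcal H$ be the monoid with generators $e(a)$, $a\in V$, and relations

$$e(0)=1,\qquad e(a)e(-a)=1,\qquad e(a)e(b)=e\big(a+\alpha(a+b)\big)\,e\big(b-\alpha(a+b)\big).$$

It is a group. Encode a polygon by the word $e(a_1)\cdots e(a_n)$, where $a_i=p_i-p_{i-1}$. Two polygons are related by moves exactly when their words agree in $\mathcal H$. It remains to show that the word depends only on $v=\sum a_i$ and $\omega=\sum_{i<j}a_i\wedge a_j$. The argument is close to Clauwens' computation of adjoint groups of Alexander quandles [15].

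Taking $\alpha=-1$ gives

$$e(b)e(a)e(b)=e(a+2b).\tag{13}$$

Let $g=e(b_1)\cdots e(b_m)$ with $\sum b_i=0$, and let $g'$ be the reversed word. By (13), $g\,e(a)\,g'=e(a)$ for all $a$. The case $a=0$ gives $g'=g^{-1}$, so $g$ is central.

In particular, both $e(a)e(b)e(-a-b)$ and the commutator $\kappa(a,b)=e(a)e(b)e(-a)e(-b)$ are central. Therefore $\kappa$ is a homomorphism in each argument.

The relations also give

$$e(b)=e(\alpha b)e(b-\alpha b)=e(b-\alpha b)e(\alpha b),$$

so $\kappa(\alpha b,b)=1$. Polarization yields $\kappa(\alpha a,b)=\kappa(a,\alpha b)$. Thus $\kappa$ descends to a homomorphism from $\Lambda^2V$ to the centre of $\mathcal H$.

Now (13), with $b/2$ in place of $b$, becomes $e(a)e(b)=\kappa(\frac12a\wedge b)\,e(a+b)$. By induction,

$$e(a_1)\cdots e(a_n)=\kappa(\omega/2)\,e(v).\qquad∎$$

## 5 Length of gauge transformations of the CMBKP hierarchy

In this section $W\ne1$ is a monic rational gauge transformation with signature $(v,\omega)$. Its *length* $\ell(W)$ is the least number of steps in a chain with product $W$. Write $M=Av+\langle\omega\rangle$, so that $\deg W=\mu(M)$.

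**Theorem 3.** *For every $A$,*

$$\ell(W)=\rho(\omega)+\rho_v(\omega)+1 .$$

*Proof.* Proposition 2 and Lemma 4 give $\ell(W)=\min\{2\rho(\omega)+1,\ 2\rho_v(\omega)+2\}$. By definition, $\rho_v(\omega)$ is either $\rho(\omega)$ or $\rho(\omega)-1$. The formula holds in both cases. ∎

For $\lambda\in\operatorname{Hom}_A(V,A)$ put $\iota_\lambda\omega=(\lambda\otimes1)\omega$. There is a finite-dimensional $V_0\subset x\mathbb C[[x]]$ with $v\in A\otimes V_0$ and $\omega\in\Lambda^2(A\otimes V_0)$. The Taylor coefficients span $V_0^*$, so $\langle\omega\rangle$ is the set of all $\iota_\lambda\omega$. If it lies in a direct summand $E$ of $V$, skew-symmetry gives $\omega\in\Lambda^2E$.

Over $Z_N$ the length can be read directly from the operator.

**Theorem 4.** *Let $A=Z_N$ and $K=K_W^\circ$. Then*

$$\ell(W)=\begin{cases}\deg W,& K(0,y)\notin\Gamma\langle K\rangle,\\[2pt] \deg W+1,& K(0,y)\in\Gamma\langle K\rangle.\end{cases}$$

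*Proof.* By (7), the two cases are $v\notin\Gamma M$ and $v\in\Gamma M$. For a finite-dimensional $Z_N$-module, $\mu$ is the dimension of the kernel of $\Gamma$. So $\mu$ does not increase on passing to a submodule. Since $M$ lies in the span of the vertices of any polygon for $W$, we get $\ell(W)\ge d:=\deg W$.

In a skew matrix over $Z_N$, an entry of least $\Gamma$-adic order divides all the others, so its $2\times2$ block splits off. Repeating this gives the normal form

$$\omega=\sum_{j=1}^r\Gamma^{k_j}e_{2j-1}\wedge e_{2j},\qquad 0\le k_j<N,\tag{14}$$

where the $e_i$ are part of a basis. Then $\mu(\langle\omega\rangle)=2r$. Monotonicity of $\mu$ gives $\rho(\omega)=r$ and $d\in\{2r,2r+1\}$.

Suppose $v\in\Gamma M$. Then $M=\langle\omega\rangle$ by Nakayama's lemma, so $d=2r$ and $v=\Gamma\iota_\lambda\omega$ for some $\lambda$. For any $p\in V$, the map $a\mapsto a-\Gamma\lambda(a)p$ is an automorphism of $V$, and it carries $\omega$ to $\omega-p\wedge v$. Hence $\rho_v(\omega)=r$, and Theorem 3 gives $\ell(W)=d+1$.

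Suppose $v\notin\Gamma M$. If $d=2r+1$, Theorem 3 gives $\ell(W)\le d$. If $d=2r$, the Smith normal form places $M$ in a free direct summand $E$ of rank $2r$. Choose a basis of $E$ in which (14) holds, and write $v=\sum v_ie_i$.

Since $v\notin\Gamma\langle\omega\rangle$, some $v_i$ divides the factor $\Gamma^{k_j}$ of its block. After relabelling and a change of sign if necessary, $\Gamma^{k_1}=cv_1$ with $c\in A$. Then $\omega-c\,v\wedge e_2$ involves only $e_2,\dots,e_{2r}$, so its normal form has at most $r-1$ terms. Thus $\rho_v(\omega)=r-1$ and $\ell(W)=d$. ∎

The proof is constructive: linear algebra gives a shortest polygon, and (8) gives its generating functions by quadratures. The extra step is needed only at special base points.

**Corollary.** *Let $A=Z_N$. Suppose that $W^\circ=1+\sum f_i\partial^{-1}g_i$ is a finite sum, with $f_i,g_i$ holomorphic on a connected open neighbourhood $\mathcal U$ of $0$. For all $x_0$ outside a discrete subset of $\mathcal U$, the germ of $W^\circ$ at $x_0$ is a product of $\deg W$ elementary operators with holomorphic generating functions, and of no fewer.*

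*Proof.* The map $x\mapsto K(x,\cdot)$ is holomorphic with values in a finite-dimensional space. So the $A$-span $M'$ of its Taylor coefficients at any point is the span of all its values. The induced map $\mathcal U\to M'/\Gamma M'$ is therefore not identically zero, and its zeros are discrete.

At any other point, apply the proof of Theorem 4, which uses only the group $G$, with $x-x_0$ in place of $x$. We may take $V_0$ to consist of convergent series. Then (8) gives convergent $\phi_i$. ∎

**Example.** Let $A=Z_2$ and $W^\circ=1+\Gamma(f\partial^{-1}g_x-g\partial^{-1}f_x)$ with $g=x^2$.

For $f=1+x$ the signature is $v=-\Gamma x^2$, $\omega=2x\wedge v$. The degree and the length are both $2$, with

$$\phi_1^\circ=1+x,\qquad \phi_2^\circ=\frac{1-\Gamma(x^2/2+x^3/6)}{1+x}.$$

For $f=x$ we get the same $\omega$ but $v=0$. The degree is still $2$, and the length is $3$.

Other commutative algebras behave differently.

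**Theorem 5.**

1. *For every $A$, if $d=\deg W\ge2$, then $\ell(W)\le2d-1$.*
2. *Let $\mathcal G$ be a simple graph with $d\ge2$ vertices, none isolated, and let $\beta$ be the least size of a vertex cover. There are $A$ and $W$ with $\deg W=d$ and $\ell(W)=2\beta+1$. Hence the bound in part 1 is attained for every $d\ge2$, and computing the length from $A$ and a polynomial signature is NP-hard.*
3. *The inequality $\ell(W)\ge\deg W$ holds for all $W$ over $A$ if and only if $A\cong Z_N$ for some $N$.*

*Proof.* **Part 1.** The module $M/\langle\omega\rangle$ is cyclic. So $M$ has minimal generators $g_1,\dots,g_d$ with $g_j=\iota_{\lambda_j}\omega$ for $j<d$. Write $\omega=\sum_{i=1}^da_i\otimes g_i$ with $a_i\in V$. Minimality gives $\lambda_j(a_i)\equiv\delta_{ij}$ modulo $\mathfrak m$. Hence $V=E\oplus V'$, where $E$ is free on $a_1,\dots,a_{d-1}$ and $V'=\bigcap_{j<d}\ker\lambda_j$.

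Decompose $a_d=a_E+a'$ and $g_d=g_E+g'$ accordingly. The component of $\omega$ in $V'\otimes V$ is $a'\otimes g_d$. By skew-symmetry,

$$\omega=a'\wedge\big(g_E+\tfrac12g'\big)+\omega_E,\qquad\omega_E\in\Lambda^2E .$$

Every element of $\Lambda^2E$ has the form $\sum_{i\le d-2}a_i\wedge b_i$. So $\rho(\omega)\le d-1$, and Theorem 3 applies.

**Part 2.** We adapt the correspondence of [16] between independent sets and isotropic subspaces. Let $A$ have a basis consisting of $1$ and one element $\epsilon_{ij}$ for each edge $i<j$, with all products of the $\epsilon_{ij}$ equal to zero. By Theorem 1 there is a $W$ with signature

$$v=0,\qquad\omega=\sum_{\text{edges }i<j}\epsilon_{ij}\,x^i\wedge x^j .$$

The $d$ rows of $\omega$ are linearly independent over $\mathbb C$ and annihilated by $\mathfrak m$. Thus $\deg W=d$. Grouping the edges by the vertices of a cover gives $\rho(\omega)\le\beta$.

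Conversely, let $\omega=\sum_{k=1}^ra_k\wedge b_k$, and let $\Sigma$ be the complex span of all $\bar a_k,\bar b_k$. The map

$$\Sigma^*\to\mathbb C^{2r},\qquad\lambda\mapsto\big(\lambda(\bar a_k),\lambda(\bar b_k)\big)_k$$

is injective. Its image is isotropic for the standard symplectic form, because $\sum\bar a_k\wedge\bar b_k=0$. So $\dim\Sigma\le r$.

Since $\mathfrak m^2=0$, the tensor $\omega$ vanishes modulo $\Sigma$. Hence $x^i\wedge x^j$ vanishes modulo $\Sigma$ for every edge. Some $d-\dim\Sigma$ or more of $x,\dots,x^d$ remain linearly independent modulo $\Sigma$, and no two of these are joined by an edge. The remaining vertices form a cover, so $\beta\le r$.

Thus $\rho_v(\omega)=\rho(\omega)=\beta$ and $\ell(W)=2\beta+1$. The complete graph has $\beta=d-1$. The data $A,\omega$ are computable from $\mathcal G$ in polynomial time, and computing $\beta$ is NP-hard [17].

**Part 3.** For $Z_N$ the inequality is part of Theorem 4. Any other local $A$ contains $\epsilon_1,\epsilon_2\in\mathfrak m$ that are independent modulo $\mathfrak m^2$. Take $v=\epsilon_1x^2+\epsilon_2x^3$ and $\omega=x\wedge v$. Then $\ell(W)\le2$. However, $M$ is generated by $v,\epsilon_1x,\epsilon_2x$, which are independent modulo $\mathfrak m^2V\supset\mathfrak mM$. So $\deg W=3$. ∎

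## 6 Conclusions and Discussions

We have classified the rational gauge transformations of every formal solution of the CMBKP hierarchy. The iterated transformations of [9] give all of them once signs and nilpotent time shifts are added, and all relations between chains follow from cancellation and permutability. The shortest chain is given by Theorem 3 over any local algebra, and by the degree formula of Theorem 4 over $Z_N$. Theorem 5 shows that this degree formula singles out $Z_N$ among local algebras.

We have not treated the quantum torus flows, the constrained hierarchy or the noncommutative $gl(N,\mathbb C)$-valued case discussed in [9]. It would be interesting to describe the signatures of the transformations that preserve the constrained CMBKP hierarchy, and to decide whether they factor within it.
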